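\documentclass[reqno,12pt,a4paper]{amsart}
\usepackage{amssymb,mathrsfs,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{definition*}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{\bf Remark}
\def\R{\mathbb R}\def\C{\mathbb C}
\def\cP{\mathcal P}\def\cJ{\mathcal J}\def\cS{\mathcal S}\def\cD{\mathcal D}
\def\mH{\mathscr H}
\def\g{\gamma}\def\l{\lambda}\def\b{\beta}\def\s{\sigma}\def\r{\varrho}
\def\ve{\varepsilon}\def\vp{\varphi}\def\iy{\infty}
\def\ol{\overline}\def\wt{\widetilde}\def\wh{\widehat}
\DeclareMathOperator{\supp}{supp}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Dirac operators with Fourier--Lebesgue potentials]
{Inverse resonance scattering for Dirac operators with Fourier--Lebesgue potentials}
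\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Dirac operators, inverse problems, resonances, singular potentials, stability}

\begin{abstract}
We study massless Dirac operators on the half-line whose potential is a distribution supported in $[0,\g]$ with Fourier transform in $L^p$. For $p=2$, Korotyaev and Mokeev showed that the Jost function and the scattering matrix parametrize the potentials homeomorphically. We obtain:

1) the same parametrization, with two-sided Lipschitz estimates, for all $1<p<\iy$, and its failure for $p=1$ and $p=\iy$;

2) a necessary and sufficient condition on discs inside which the resonances can be moved independently; in particular, all $\ell^t$ shifts are allowed if and only if $t\le p$;

3) Lipschitz dependence of the potential on the resonances in the $\ell^p$ distance;

4) for $L^2$ potentials and $p>2$, the largest interval $(\tau,\g)$ on which the $\ell^p$ distance of the resonances gives a Lipschitz bound in $L^2$, namely $\tau=\g(1-2/p)$.
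\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Introduction}
This paper deals with inverse problems for the Dirac, or Zakharov--Shabat, operator
$$
Hy=-i\s_3y'+i\s_3Qy,\qquad
\s_3=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
Q=\begin{pmatrix}0&q\\ \ol q&0\end{pmatrix},
$$
in $L^2(\R_+,\C^2)$, with the boundary condition $y_1(0)=y_2(0)$. The condition $e^{-i\alpha}y_1(0)=e^{i\alpha}y_2(0)$ reduces to this one when $q$ is replaced by $e^{-2i\alpha}q$. We fix $\g>0$, write $\wh f(z)=\int f(x)e^{2izx}dx$, and denote the norm of $L^p(\R)$ by $\|\cdot\|_p$.

\begin{definition*}
$X_p$ is the Banach space of distributions $q$ on $\R$ with $\supp q\subset[0,\g]$ and $\|q\|_{X_p}=\|\wh q\|_p<\iy$. The metric space $\cP_p$ consists of all $q\in X_p$ with $\sup\supp q=\g$.
\end{definition*}

Thus $X_2=L^2(0,\g)$, and the spaces grow with $p$. For $p>2$, the space $X_p$ contains $L^{p/(p-1)}(0,\g)$. It also contains distributions which are not measures, for example the lacunary series $\sum_n n^{-1/2}e^{2\pi i2^nx/\g}$ on $(0,\g)$.

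Let $q\in X_p$, $1<p<\iy$. In Section \ref{s:jost} we define $H$ as a self-adjoint operator and construct the matrix Jost solution $f$:
\begin{equation}\label{dirac}
f'=Qf+iz\s_3f,\qquad f(x,z)=e^{izx\s_3}\quad\text{for } x\ge\g .
\end{equation}
The Jost function and the scattering matrix are
$$
\psi(z,q)=f_{11}(0,z)-f_{21}(0,z),\quad z\in\C,\qquad
S(\l,q)=\frac{\ol{\psi(\l,q)}}{\psi(\l,q)},\quad \l\in\R.
$$
The function $\psi$ is entire. Its zeros lie in $\C_-$ and are the \emph{resonances} of $q$; they are always counted with multiplicity. A tilde marks the objects belonging to a second potential $\wt q$.

Korotyaev and Mokeev \cite[Theorem 1.1]{KM} proved that $q\mapsto\psi$ and $q\mapsto S$ are homeomorphisms of $\cP_2$ onto explicit classes. They also showed that finitely many resonances can be moved at will. Mokeev \cite{M} extended this to $\ell^1$ shifts of all resonances and proved that the potential is continuous under such shifts. These results lead to three questions, which we answer here.
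\begin{enumerate}[(i)]
\item \emph{Characterization.} For which $p$ does the parametrization hold on $\cP_p$?
\item \emph{Admissible shifts.} How far can the resonances be moved independently?
\item \emph{Stability.} Which norms of the shift control the change of the potential?
\end{enumerate}
The answers to (ii) and (iii) improve those of \cite{KM,M} already for $p=2$. They also explain the choice of the scale $\cP_p$: an $\ell^p$ shift of the resonances of an $L^2$ potential, $p>2$, always gives a potential in $\cP_p$, and in general in no smaller class of the scale.

Let us describe related work. Inverse scattering on the half-line for integrable potentials was solved by Hryniv and Manko \cite{HM}. For $L^2$ potentials, Hryniv \cite{H} proved uniform stability of the two-spectra problem, and Bessonov and Gubkin \cite{BG} found two-sided estimates for the spectral map on the half-line. The case $p=2$ of Theorem \ref{t1} iii) is close in spirit to \cite{H}. Zakharov--Shabat operators with periodic Fourier--Lebesgue potentials were used by Kappeler and Molnar \cite{KaM}.

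For Schr\"odinger operators, the characterization of Jost functions and stability under weighted $\ell^2$ shifts of resonances are due to Korotyaev \cite{K04a,K04b}, who also related resonances to Carleson measures \cite{K16}. Stability for finitely many resonances was studied in \cite{MSW,GS}, and subsets of resonance sets in \cite{BeG}.

Two of our tools are classical. One is the factorial decay of iterated Young integrals (see \cite{Ly}), which we use in a Sobolev form depending on the spectral parameter. The other is Krein's equation (see \cite{D}). We combine them on short intervals to estimate the potential in $X_p$ by its Jost function. The existence theorem of \cite{KM} then extends by density.

\subsection{Main results}
We first define the classes of data.

\begin{definition*}
$\cJ_p$ is the set of functions $\psi=1+\wh g$, $g\in\cP_p$, which have no zeros in $\ol\C_+$. Its metric is $\|\psi-\wt\psi\|_p$.

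$\cS_p$ is the set of continuous unimodular functions $S$ on $\R$ with $S(\pm\iy)=1$ and winding number zero, such that $S-1=\wh F\in L^p(\R)$ and $\inf\supp F=-\g$. Its metric is $\|S-\wt S\|_p+\|S-\wt S\|_\iy$.
\end{definition*}

\begin{theorem}\label{t1}
Let $1<p<\iy$.
\begin{enumerate}[i)]
\item The map $q\mapsto\psi(\cdot,q)$ is a homeomorphism of $\cP_p$ onto $\cJ_p$.
\item The map $q\mapsto S(\cdot,q)$ is a homeomorphism of $\cP_p$ onto $\cS_p$.
\item A subset of $\cP_p$ is bounded if and only if $\|\psi-1\|_p+\|1/\psi\|_\iy$ is bounded on it. Uniformly on every such subset,
$$
\|q-\wt q\|_{X_p}\asymp\|\psi-\wt\psi\|_p\asymp\|S-\wt S\|_p+\|S-\wt S\|_\iy .
$$
\end{enumerate}
\end{theorem}

\begin{remark}
In \cite{KM}, the class of scattering matrices is defined by $F\in L^1\cap L^2$, with the corresponding norm. Comparing the two theorems, we see that it coincides with $\cS_2$ as a topological space. In particular, the condition $F\in L^1$ holds automatically in $\cS_2$.
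\end{remark}

The range of $p$ cannot be enlarged.

\begin{theorem}\label{t2}
\begin{enumerate}[i)]
\item For every $q\in\cP_2$, at least one of the functions $\psi(\cdot,\pm q)-1$ is not in $L^1(\R)$. Hence $\cP_1$ is not mapped into $\cJ_1$.
\item The bijection $q\mapsto\psi$ from $\cP_2$ onto $\cJ_2$ is not a homeomorphism for the distances $\|q-\wt q\|_{X_\iy}$ and $\|\psi-\wt\psi\|_\iy$.
\end{enumerate}
\end{theorem}

We turn to the resonances $z_n$, $n\ge1$, of $q\in\cP_p$, numbered so that $|z_1|\le|z_2|\le\dots$. Put
$$
\eta_n=|\Im z_n|,\qquad P_n(\l)=\frac1\pi\,\frac{\eta_n}{|\l-z_n|^2},\quad\l\in\R .
$$
The resonances $\wt z_n$ of $\wt q$ may be numbered in any order.

\begin{theorem}\label{t3}
Let $1<p<\iy$, $q\in\cP_p$ and $\|q\|_{X_p}\le M$.
\begin{enumerate}[i)]
\item For any numbers $\r_n\ge0$ the following are equivalent:
\begin{enumerate}[(a)]
\item every sequence $\wt z_n\in\C_-$ with $|\wt z_n-z_n|\le\r_n$ is the sequence of resonances of some $\wt q\in\cP_p$, which is then unique;
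\item $\sum_n\r_nP_n\in L^p(\R)$.
\end{enumerate}
\item There are $c,C>0$, depending only on $p,\g,M$, with the following property. Let $\wt q\in\cP_p$ and $D=\|\sum_n|\wt z_n-z_n|P_n\|_p$. If $D\le c$ or $\|\wt q\|_{X_p}\le M$, then
\begin{equation}\label{lip}
\|\wt q-q\|_{X_p}\le CD\le C^2\Big(\sum_n|\wt z_n-z_n|^p\Big)^{1/p}.
\end{equation}
If $D\le c$ and all resonances are moved vertically downwards, then also $\|\wt q-q\|_{X_p}\ge D/C$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{c4}
Let $1<p<\iy$ and $q\in\cP_p$. Every nonnegative sequence $(\r_n)\in\ell^p$ satisfies (a). A nonincreasing sequence satisfies (a) only if it belongs to $\ell^p$. Thus all $\ell^t$ shifts of the resonances within $\C_-$ give potentials in $\cP_p$ if and only if $t\le p$.
\end{corollary}

\begin{remark}
1) For the class $\cP_2$ of \cite{KM,M}, condition (b) reads
$$
\sum_{m,n}\r_m\r_n\frac{\eta_m+\eta_n}{|z_m-\ol z_n|^2}<\iy .
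$$
So $\ell^1$ in Mokeev's theorem can be replaced by $\ell^2$, and continuity by a Lipschitz estimate. The exponent $2$ is optimal at every potential.

2) Condition (b) allows some unbounded sequences $\r_n$, since $\|P_n\|_p\to0$.

3) The criterion concerns independent shifts. A particular coherent shift, such as a real translation of all resonances, can be admissible although (b) fails.
\end{remark}

The loss of square integrability under an $\ell^p$ shift is confined to an initial part of $[0,\g]$. Below, $f_I$ is the product of $f$ and the indicator function of an interval $I$.

\begin{theorem}\label{t5}
Let $1<p,r<\iy$ and $0\le\tau<\g$.
\begin{enumerate}[i)]
\item Suppose that
\begin{equation}\label{range}
\frac1r\le\frac1p+\frac{\tau}{2\g}.
\end{equation}
Then for each $M$ there are $\ve_0,C>0$ with the following property. If $q\in\cP_2$, $\|q\|_{X_2}\le M$ and $\ve=\|(\wt z_n-z_n)\|_{\ell^p}\le\ve_0$, then the potential $\wt q\in\cP_{\max(p,2)}$ with resonances $\wt z_n$ satisfies
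\begin{equation}\label{loc}
\|(\wt q-q)_{(\tau,\g)}\|_{X_r}\le C\ve .
\end{equation}
\item If \eqref{range} fails, then there is $q\in\cP_2$ for which \eqref{loc} holds with no $\ve_0$ and $C$, even if only finitely many resonances are moved.
\end{enumerate}
\end{theorem}

\begin{remark}
Take $r=2\le p$. On bounded subsets of $\cP_2$ the case $\ve>\ve_0$ is trivial, so there
$$
\|\wt q-q\|_{L^2(\g(1-2/p),\,\g)}\le C\|(\wt z_n-z_n)\|_{\ell^p},
$$
and the left endpoint cannot be decreased. Moving finitely many resonances first, we also see that every $\ell^p$ shift within $\C_-$ gives a potential which is square integrable on this interval.
\end{remark}

\section{Preliminary}

\subsection{Notations}
In this section $1<p<\iy$. We put $p_*=\max(p,2)$ and denote the Hardy spaces in $\C_\pm$ by $\mH^p_\pm$. The \emph{spectrum} of $\wh f$ is $\supp f$. The constants $C,c>0$ may depend on $\g$, on the exponents, and on the bounds $M$ or $K$ in the statement at hand. We use three standard facts (see \cite{Koo,L}).

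(A) By the M.~Riesz theorem, the projections $\Pi_I\wh f=\wh{f_I}$ are bounded in $L^p(\R)$ uniformly in the interval $I$, with norm $O(p)$ as $p\to\iy$. The range of $\Pi_+=\Pi_{(0,\iy)}$ is $\mH^p_+$.

(B) If $f\in X_p$ is supported in an interval of length $l\le\g$, then
\begin{gather}
\|\wh f\|_r\le Cl^{1/p-1/r}\|\wh f\|_p,\qquad p\le r\le\iy,\label{nik}\\
|\wh f(z)|+|\wh f\,'(z)|\le C\|\wh f\|_p\,e^{2\g\max(0,-\Im z)},\qquad z\in\C.\label{pw}
\end{gather}
Conversely, an entire function with this growth which belongs to $L^p(\R)$ equals $\wh f$ for some $f\in X_p$.

(C) $C_0^\iy(0,\g)$ is dense in $X_p$, as one sees by dilating about $\g/2$ and mollifying. Hence, for $f\in X_p$, the map $x\mapsto f_{(0,x)}\in X_p$ is continuous, and $\wh f(z)\to0$ as $z\to\iy$ in each half-plane $\Im z\ge-A$.

Let $\cJ_p^0$ and $\cS_p^0$ be defined like $\cJ_p$ and $\cS_p$, but with $g\in X_p$ and $\supp F\subset[-\g,\iy)$. From \cite{KM} we take the following two statements. The first is Theorem 1.1 ii) there, applied to all $\g'\le\g$; the second is contained in Lemma 2.1 there.

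(KM1) The map $q\mapsto\psi$ is a bijection of $X_2$ onto $\cJ^0_2$.

(KM2) If $q\in X_2$ and $x\ge0$, then $e^{-izx}f_{11}(x,z)-1$ and $e^{-izx}f_{21}(x,z)$ belong to $\mH_+^2$.

\subsection{Jost functions}\label{s:jost}
Choose $\b>0$ so small that
\begin{equation}\label{beta}
1/p<2/p_*-2\b .
\end{equation}
In particular, $\b<1/p_*$. Let $W^s$ denote the $L^2$ Sobolev spaces, and put
$$
N_f(\l)=\|e^{2i\l x}f\|_{W^{\b-1/2}(\R)}
=\Big(\int_\R|\wh f(\l+\xi)|^2(1+\xi^2)^{\b-1/2}d\xi\Big)^{1/2},\qquad\l\in\R.
$$

\begin{lemma}\label{lN}
Let $f\in X_s$, $g\in X_t$ and $\b<\min(1/s_*,1/t_*)$. Then $\|N_f\|_\iy\le C\|f\|_{X_s}$, and
$$
\|N_fN_g\|_r\le C\|f\|_{X_s}\|g\|_{X_t}\qquad\text{if}\quad 1/r<1/s_*+1/t_*-2\b .
$$
\end{lemma}

\begin{proof}
The function $N_f^2$ is the convolution of $|\wh f|^2\in L^{s_*/2}$ with a kernel which lies in $L^u$ whenever $1/u<1-2\b$. Young's inequality gives $\|N_f\|_v\le C\|f\|_{X_s}$ for $0\le1/v<1/s_*-\b$. Now apply H\"older's inequality.
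\end{proof}

We next give a meaning to \eqref{dirac}. Since $0<\b<1/2$, indicator functions of intervals are uniformly bounded multipliers of $W^{\b-1/2}$. Multiplication is bounded from $W^{\b-1/2}\times W^{\b+1/2}$ to $W^{\b-1/2}$. So the operator $V_bu(x)=\int_0^xbu$ has norm at most $C\|b\|_{W^{\b-1/2}}$ in $W^{\b+1/2}(0,1)\subset C[0,1]$. The dilation $b\mapsto lb(l\,\cdot)$, $l\le\g$, has norm at most $Cl^\b$ in $W^{\b-1/2}$. Therefore, on an interval $I\subset[0,\g]$, with the norm transplanted from $(0,1)$ and integration from an endpoint,
\begin{equation}\label{volt}
\|V_b\|\le C|I|^\b\|b\|_{W^{\b-1/2}} .
\end{equation}

Let $q\in X_p\subset W^{\b-1/2}$. After the substitution $f\mapsto e^{-izx\s_3}f$, estimate \eqref{volt} makes the integral form of the Dirac equation a contraction on short intervals. Each Cauchy problem thus has a unique solution which is locally in $W^{\b+1/2}$. It is entire in $z$, and continuous in $q$ locally uniformly in $(x,z)$. By (C), it is the limit of the classical solutions for smooth potentials. In particular, it does not depend on $\b$.

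Let $T$ be the matrix solution with $z=0$ and $T(0)=I$. Then $T^{\pm1}$ are bounded and $T^*\s_3T=\s_3$. Hence $-i\s_3((Tv)'-QTv)=(T^*)^{-1}(-i\s_3v')$. If $H_0$ is the operator with $q=0$, then $H=(T^*)^{-1}H_0T^{-1}$ is the required self-adjoint operator.

From now on we write $a=\ol q$; note that $\|a\|_{X_p}=\|q\|_{X_p}$. Let $u$ be the vector solution with $u(0)=(1,1)^\top$, and put $\phi_x(z)=e^{izx}u_2(x,z)$. For real $z=\l$ we have $u_1=\ol u_2$. The Wronskian $f_{11}u_2-f_{21}u_1$ is constant. It follows that
\begin{equation}\label{phi}
\partial_x\phi_x(\l)=a(x)e^{2i\l x}\,\ol{\phi_x(\l)},\qquad\phi_0=1,\qquad\phi_\g=\psi .
\end{equation}
Thus $\phi_x$ is the Jost function of $q_{(0,x)}$. If $\phi_x^\pm$ corresponds to $\pm q$, then $\partial_x(\phi_x^-\ol{\phi_x^+})$ is purely imaginary, and so
\begin{equation}\label{wr}
\Re\big(\psi(\l,-q)\ol{\psi(\l,q)}\big)=1,\qquad\l\in\R.
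\end{equation}

For $f_1,\dots,f_n\in X_2$ put $b_j(x)=f_j(x)e^{2i\l x}$ and
$$
\Lambda_n(f_1,\dots,f_n)(\l)=\int_{x_1>\dots>x_n}b_1(x_1)\ol{b_2(x_2)}\,b_3(x_3)\cdots\,dx_1\dots dx_n ,
$$
where every second factor is conjugated. The spectrum of $\Lambda_n$ lies in $[0,\sup\supp f_1]$, because $0\le x_1-x_2+x_3-\dots\le x_1$.

\begin{lemma}\label{lmult}
If all $f_j$ are supported in an interval $I\subset[0,\g]$, then
\begin{equation}\label{mult}
|\Lambda_n(f_1,\dots,f_n)|\le\big(C|I|^\b n^{-\b}\big)^nN_{f_1}\cdots N_{f_n}\qquad\text{on }\R.
\end{equation}
\end{lemma}

\begin{proof}
The integral is the value of $V_{b_1}V_{\ol b_2}\cdots1$ at the right endpoint of $I$. So \eqref{volt} gives the estimate without the factor $n^{-\b n}$. Now divide $I$ into $n$ equal parts. The simplex splits into $\binom{2n-1}{n}\le4^n$ products of simplices over these parts. Apply the first estimate to each factor.
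\end{proof}

By Lemma \ref{lN} and \eqref{beta}, $\Lambda_n$ defines a bounded real-multilinear map from $(X_p)^n$ to $L^p(\R)$. Estimate \eqref{mult} and the inclusion for the spectrum persist by continuity. Iterating \eqref{phi} on $I=(x,x')$, we obtain
\begin{equation}\label{step}
\phi_{x'}=\phi_x+\wh{a_I}\,\ol{\phi_x}+E^0(a_I)\phi_x+E^1(a_I)\ol{\phi_x}\qquad\text{on }\R .
\end{equation}
Here $E^0(f)$ and $E^1(f)$ are the sums of $\Lambda_n(f,\dots,f)$ over even $n\ge2$ and odd $n\ge3$.

Let $f,\wt f$ be supported in $\ol I$ and have norms at most $M$ in $X_p$. Telescoping each term and using \eqref{mult} and Lemma \ref{lN}, we get, for $j=0,1$,
\begin{gather}
|E^j(f)-E^j(\wt f)|\le C|I|^{2\b}(N_f+N_{\wt f})N_{f-\wt f},\label{Ept}\\
\|E^j(f)-E^j(\wt f)\|_p\le C|I|^{2\b}\|f-\wt f\|_{X_p}.\label{Ep}
\end{gather}

\begin{lemma}\label{ldir}
Let $\|q\|_{X_p},\|\wt q\|_{X_p}\le M$. Then $\psi\in\cJ_p^0$, $|\psi|\ge c$ in $\ol\C_+$, and $\|\psi-\wt\psi\|_p\le C\|q-\wt q\|_{X_p}$.
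\end{lemma}

\begin{proof}
By \eqref{step}, $\psi=1+\wh a+E^0(a)+E^1(a)$. So \eqref{Ep} gives the Lipschitz estimate. For $q\in C_0^\iy(0,\g)$, it follows from (KM1) that $\psi\in\cJ_p^0$. By \eqref{wr} and \eqref{nik}, $|\psi|\ge1/\|\psi(\cdot,-q)\|_\iy\ge c$ on $\R$. The maximum principle for $1/\psi$ extends this bound to $\C_+$. The general case follows from (C) and \eqref{pw}.
\end{proof}

\subsection{Inverse estimates}
In the next two lemmas we assume that $q,\wt q\in X_2\cap X_p$ and that both Jost functions satisfy
\begin{equation}\label{K}
\|\psi-1\|_p+\|1/\psi\|_\iy\le K .
\end{equation}
The constants do not depend on any norm of the potentials.

\begin{lemma}\label{lkr}
For $0\le x\le\g$ we have $\|\phi_x-1\|_p\le C$ and $\|\phi_x-\wt\phi_x\|_p\le C\|\psi-\wt\psi\|_p$.
\end{lemma}

\begin{proof}
Put $w=|\psi|^{-2}$ and $\Pi=\Pi_{(0,x)}$. Then $c\le w\le C$ and $\|w-1\|_p\le C$. For real $\l$, comparison of the values at $\g$ gives
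$u=\ol\psi\,(f_{11},f_{21})^\top+\psi\,(\ol f_{21},\ol f_{11})^\top$. Hence
$$
w\phi_x=e^{2i\l x}\,\frac{e^{-i\l x}f_{21}}{\psi}+\ol{\Big(\frac{e^{-i\l x}f_{11}}{\psi}\Big)} .
$$
By (KM2), the first term has spectrum in $[x,\iy)$, and the second belongs to $1+\mH^2_-$. This gives Krein's equation $\Pi(w\phi_x-1)=0$. With $AG=\Pi((w-1)G)$, we obtain
\begin{equation}\label{krein}
(I+A)(\phi_x-1)=\Pi(1-w),\qquad (I+A)(\phi_x-\wt\phi_x)=\Pi\big((\wt w-w)\wt\phi_x\big).
\end{equation}

We claim that every $G\in L^2\cap L^p$ with spectrum in $[0,x]$ satisfies
\begin{equation}\label{toep}
\|G\|_p\le C\|F\|_p,\qquad F=(I+A)G .
\end{equation}
Since $(F,G)=\int w|G|^2$, we have $\|G\|_2\le C\|F\|_2$. If $p\le2$, then \eqref{nik} gives $\|G\|_\iy\le C\|F\|_p$, and so
$$
\|G\|_p\le\|F\|_p+C\|w-1\|_p\|G\|_\iy\le C\|F\|_p .
$$
If $p>2$, choose $p=p_0>\dots>p_m=2$ with $1/p_{j+1}-1/p_j\le1/p$. By H\"older's inequality and (A), the operator $A$ is bounded in $L^p$ and from $L^{p_j}$ to $L^{p_{j+1}}$. Applying the $L^2$ estimate to $A^mG$, we get
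$$
\|A^mG\|_p\le C\|A^mG\|_2\le C\|A^mF\|_2\le C\|F\|_p .
$$
Since $G=\sum_{j<m}(-A)^jF+(-A)^mG$, this proves \eqref{toep}.

The first equation in \eqref{krein} now gives the first estimate of the lemma. In particular, $\|\wt\phi_x\|_\iy\le C$, and the second equation gives the second estimate.
\end{proof}

\begin{lemma}\label{linv}
We have $\|q\|_{X_p}\le C$ and $\|q-\wt q\|_{X_p}\le C\|\psi-\wt\psi\|_p$.
\end{lemma}

\begin{proof}
Let $I=(x,x+l)\subset(0,\g)$ and $\omega(l)=l^{1/p}+l^{2\b}$. We rewrite \eqref{step} as
\begin{equation}\label{strip}
\wh{a_I}=\phi_{x+l}-\phi_x-\wh{a_I}\,(\ol{\phi_x}-1)-E^0(a_I)\phi_x-E^1(a_I)\ol{\phi_x}.
\end{equation}
Let $C_0$ be the bound for $\|\phi_x-1\|_p$ from Lemma \ref{lkr}, and put $\mu(l)=\|a_I\|_{X_p}$. By \eqref{nik}, $\|\wh{a_I}\|_\iy\le Cl^{1/p}\mu(l)$. Using \eqref{Ep} with $M=2C_0+2$, we deduce from \eqref{strip} that
$$
\mu(l)\le2C_0+2\quad\Longrightarrow\quad\mu(l)\le2C_0+C\omega(l).
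$$
Choose $l_0>0$ with $C\omega(l_0)\le1$. The function $\mu$ is continuous and $\mu(0)=0$, so $\mu(l)\le2C_0+1$ for $l\le l_0$. Summing over a partition of $(0,\g)$, we get $\|q\|_{X_p}\le C$. The same holds for $\wt q$.

Now subtract the identities \eqref{strip} for $a$ and $\wt a$. By \eqref{nik}, \eqref{Ep} and Lemma \ref{lkr},
$$
\|(a-\wt a)_I\|_{X_p}\le C\|\psi-\wt\psi\|_p+C\omega(l)\|(a-\wt a)_I\|_{X_p}.
$$
If $C\omega(l)\le1/2$, the last term is absorbed. Summing over a partition again completes the proof.
\end{proof}

\subsection{Scattering matrices}

\begin{lemma}\label{lS}
The map $\psi\mapsto S=\ol\psi/\psi$ is a bijection of $\cJ_p^0$ onto $\cS_p^0$. If $\psi,\wt\psi$ satisfy \eqref{K}, then $\|S-\wt S\|_p+\|S-\wt S\|_\iy\le C\|\psi-\wt\psi\|_p$. There are $c_p,C_p>0$, depending only on $p$, such that for all $\psi,\wt\psi\in\cJ_p^0$
\begin{equation}\label{Sinv}
\|\psi-\wt\psi\|_p\le C_p\|\psi\|_\iy\|S-\wt S\|_p\qquad\text{if}\quad\|S-\wt S\|_\iy\le c_p .
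\end{equation}
\end{lemma}

\begin{proof}
Let $\vp\in L^p\cap L^\iy$ be real, and put $U=2i\Pi_+\vp$, so that $\Im U=\vp$. By (A),
$\|U^n\|_p=\|U\|_{np}^n\le(C_pn)^n\|\vp\|_\iy^{n-1}\|\vp\|_p$. Summing the exponential series gives
\begin{equation}\label{exp}
e^U-1\in\mH_+^p,\qquad\|e^U-1\|_p\le C_p\|\vp\|_p\qquad\text{if}\quad\|\vp\|_\iy\le c_p .
\end{equation}
If $\vp\in C_0^\iy(\R)$, then $U$ is bounded. Splitting $\vp$ into such a function and a uniformly small one, we see that $e^{\pm U}-1\in\mH^p_+$ whenever $\vp\in L^p$ is continuous and vanishes at infinity.

Let $\psi\in\cJ^0_p$. The branch of $\log\psi$ vanishing at infinity is bounded and continuous in $\ol\C_+$, and it belongs to $L^p(\R)$. So it lies in $\mH^p_+$ and equals $2i\Pi_+\vp$, where $\vp=\Im\log\psi$. Thus $S=e^{-2i\vp}$ has winding number zero and determines $\psi$. Moreover, $e^{2i\g\l}(S-1)=e^{2i\g\l}(\ol\psi-\psi)/\psi\in\mH^p_+$. Hence $S\in\cS^0_p$.

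Conversely, let $S\in\cS_p^0$. Then $S=e^{-2i\vp}$, where $\vp\in L^p$ is continuous and vanishes at infinity. Put $\psi=e^U$. Since $e^{2i\g\l}S\in\mH^\iy_+$, we have
$$
e^{2i\g\l}(\ol\psi-1)=e^{2i\g\l}(S-1)+e^{2i\g\l}S\,(\psi-1)\in\mH_+^p .
$$
So the spectrum of $\psi-1$ lies in $[0,\g]$, and $\psi$ is entire. It has no zeros in $\C_+$. It has none on $\R$ either, because $1/\psi$ is locally in $L^p$. Thus $\psi\in\cJ_p^0$.

The first estimate follows from $|S-\wt S|\le2K|\psi-\wt\psi|$ and \eqref{nik}. If $\|S-\wt S\|_\iy\le1$, then $|\vp-\wt\vp|\le|S-\wt S|$, since $\vp-\wt\vp$ is continuous and vanishes at infinity. Applying \eqref{exp} to $\wt\vp-\vp$ gives \eqref{Sinv}.
\end{proof}

\subsection{Resonances}
A function $\psi=1+\wh g$, $g\in X_p$, is determined by its zeros. Indeed, the quotient of two such functions with the same zeros is $e^{Az+B}$, and it tends to $1$ along $\R$.

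If $\sup\supp g=\g'>0$, then $\psi$ is in the Cartwright class and has types $0$ and $2\g'$ in $\C_+$ and $\C_-$. Levinson's theorem \cite{Koo,L} describes its zeros in $|z|\le R$. For $0<\delta<\pi/2$, each of the sectors $|\arg(\pm z)|\le\delta$ contains $\g'R/\pi+o(R)$ of them, and the rest of the disc contains $o(R)$. For $\psi\in\cJ_p$, the factorization $\psi(z)=\psi(0)e^{i\g z}\lim_{R\to\iy}\prod_{|z_n|\le R}(1-z/z_n)$ gives
\begin{equation}\label{bw}
\pi\sum_nP_n=\g-\Im(\psi'/\psi)\qquad\text{on }\R .
\end{equation}

\begin{lemma}\label{lres}
Let $q\in\cP_p$ and $\|q\|_{X_p}\le M$. Then $\eta_n\ge c$, $\eta_n\to\iy$, and $\sum_nP_n\le C$. For all $\r_n\ge0$ and $1<r<\iy$,
\begin{equation}\label{carl}
c\,\sup_n\r_n\eta_n^{1/r-1}\le\Big\|\sum_n\r_nP_n\Big\|_r\le C\|(\r_n)\|_{\ell^r}.
\end{equation}
\end{lemma}

\begin{proof}
The first three statements follow from Lemma \ref{ldir}, \eqref{pw}, (C) and \eqref{bw}. The lower bound in \eqref{carl} holds because $\|P_n\|_r=c_r\eta_n^{1/r-1}$. For the upper bound, integrate the inequality $(\sum\r_nP_n)^r\le(\sum P_n)^{r-1}\sum\r_n^rP_n$.
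\end{proof}

\begin{lemma}\label{lmove}
Let $q$ be as in Lemma \ref{lres}. Let $|\wt z_n-z_n|\le\r_n\le\eta_n/2$ for $n$ in a finite set $B$, and put
$$
h_B(z)=\sum_{n\in B}\log\frac{z-\wt z_n}{z-z_n}=-\sum_{n\in B}\int_{[z_n,\wt z_n]}\frac{d\zeta}{z-\zeta},\qquad z\in\ol\C_+ .
$$
Then, for $1<r<\iy$ and $x\ge0$, we have $h_B\in\mH_+^r$ and
\begin{gather}
\|\Pi_{(x,\iy)}h_B\|_r\le C\Big\|\sum_{n\in B}\r_ne^{-2x(\eta_n-\r_n)}P_n\Big\|_r,\label{h1}\\
\|h_B\|_\iy\le C\|h_B\|_r^{r/(r+1)}.\label{h2}
\end{gather}
If $\wt z_n=z_n-i\r_n$ for all $n\in B$, then
\begin{equation}\label{h3}
\Re h_B\ge\sum_{n\in B}\r_nP_n\qquad\text{on }\R .
\end{equation}
\end{lemma}

\begin{proof}
The inclusion $h_B\in\mH_+^r$ is clear from the integral formula. By duality and (A), to prove \eqref{h1} it suffices to estimate $\int_\R h_Be^{-2ix\l}F\,d\l$ for $F\in\mH_-^{r'}$ of norm one, where $1/r+1/r'=1$. By Cauchy's formula, this integral equals
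$$
2\pi i\sum_{n\in B}\int_{[z_n,\wt z_n]}e^{-2ix\zeta}F(\zeta)\,d\zeta .
$$
On the $n$-th segment, $|e^{-2ix\zeta}|\le e^{-2x(\eta_n-\r_n)}$, and the Poisson kernel of $\zeta$ is at most $6P_n$. Thus $|F(\zeta)|\le6\int|F|P_n$, and H\"older's inequality gives \eqref{h1}.

On $\R$ we have $|h_B'|\le\sum2\r_n|\l-z_n|^{-2}\le\pi\sum P_n\le C$. So $|h_B|\ge\|h_B\|_\iy/2$ on an interval of length $c\|h_B\|_\iy$, which proves \eqref{h2}.

For a downward shift, the real part of the $n$-th term is at least $\frac12\log(1+2\pi\r_nP_n)$. This is at least $\r_nP_n$, because $2\pi\r_nP_n\le1$.
\end{proof}

\section{Proof of the main theorems}

\begin{proof}[\bf Proof of Theorem \ref{t1}]
By Lemma \ref{ldir}, $q\mapsto\psi$ maps $X_p$ into $\cJ_p^0$. On each bounded set it is Lipschitz and \eqref{K} holds for some $K$. Approximation by smooth potentials now extends Lemma \ref{linv} to all $q,\wt q\in X_p$. Hence the map is injective. Its inverse is bounded and Lipschitz under condition \eqref{K}. Every point of $\cJ_p^0$ has a neighbourhood where \eqref{K} holds, so the inverse is continuous.

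We prove surjectivity. Let $\psi=1+\wh g\in\cJ_p^0$, and let $g_j\in C_0^\iy(0,\g)$ tend to $g$ in $X_p$. Then $\psi_j=1+\wh g_j$ tends to $\psi$ uniformly in $\ol\C_+$, where $|\psi|$ is bounded away from zero. For large $j$, the functions $\psi_j$ therefore lie in $\cJ^0_2$ and satisfy \eqref{K} with a common $K$. By (KM1), $\psi_j=\psi(\cdot,q_j)$ with $q_j\in X_2$.

If $p\ge2$, then $q_j\in X_p$ by \eqref{nik}. If $p<2$, then $\psi_j-1-\wh a_j=O(N_{a_j}^2)$ by \eqref{mult}. This function is in $L^p$ by Lemma \ref{lN} and \eqref{beta}, so again $q_j\in X_p$. By Lemma \ref{linv}, $(q_j)$ is a Cauchy sequence in $X_p$. Its limit has Jost function $\psi$.

Together with Lemma \ref{lS}, this gives homeomorphisms $X_p\to\cJ_p^0\to\cS_p^0$. It also gives iii). Indeed, when $\|S-\wt S\|_\iy>c_p$, the estimate not covered by \eqref{Sinv} is trivial on bounded sets.

Finally, the same bijections hold with any $\g'\in(0,\g]$ in place of $\g$. Therefore $\sup\supp q=\sup\supp g=-\inf\supp F$ for $q\ne0$. This proves i) and ii).
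\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t2}]
For $q\in\cP_2$ put $m=\psi(\cdot,-q)/\psi(\cdot,q)$. Then $m-1\in\mH^2_+$, and $\Re m=|\psi|^{-2}$ on $\R$ by \eqref{wr}.

i) Suppose that both functions are integrable. Then $m-1$ and $v=1/\psi-1$ belong to $\mH_+^2\cap L^1$, so their integrals vanish. Integrating $\Re(m-1)=2\Re v+|v|^2$, we get $v=0$. This contradicts $\psi\in\cJ_2$.

ii) Suppose that the map is a homeomorphism. Since $q\mapsto-q$ is an isometry, the functional
$$
\Theta(\psi)=-\pi\Im m(i)=\int_\R\big(|\psi|^{-2}-1\big)\frac{\l\,d\l}{1+\l^2}
$$
is then continuous on $\cJ_2$ in the uniform norm. We show that it is unbounded near every $\psi\in\cJ_2$.

Take $k\in C_0^\iy(0,\g/2)$ with $\wh k(0)=1$, and put $v(z)=\ve\sum_{n=1}^N\wh k(z-nL)$. Fix $L$ so large that $|v|\ge\ve/2$ on intervals of a fixed length centred at $L,2L,\dots,NL$. Uniformly in $N$,
$$
\|v\|_\iy\le C\ve,\qquad\int_{-\iy}^0|v|^2d\l\le C\ve^2 .
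$$
For small $\ve$ we have $\psi+e^{i\theta}v\in\cJ_2$ for all $\theta$ and $N$. Moreover,
$$
\frac1{2\pi}\int_0^{2\pi}\Theta(\psi+e^{i\theta}v)\,d\theta-\Theta(\psi)
=\int_\R\frac{|v|^2}{|\psi|^2(|\psi|^2-|v|^2)}\,\frac{\l\,d\l}{1+\l^2}.
$$
The right-hand side is at least $\ve^2(c\log N-C)$. Letting $N\to\iy$ gives the contradiction.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t3}]
Uniqueness follows from Theorem \ref{t1}, since a Jost function is determined by its zeros.

(b)$\Rightarrow$(a). By Lemma \ref{lres}, $\r_n/\eta_n\to0$. Choose $n_0$ such that $\r_n\le\eta_n/2$ for $n>n_0$. By (B), the functions
$$
\psi_N(z)=\psi(z)\prod_{n\le N}\frac{z-\wt z_n}{z-z_n}
$$
belong to $\cJ_p^0$. In $\ol\C_+$ we have $\psi_N=\psi_{n_0}e^{h_N}$, where $h_N=h_{\{n_0+1,\dots,N\}}$. The series $\sum\r_nP_n$ converges in $L^p$. By \eqref{h1} with $x=0$ and by \eqref{h2}, the functions $h_N$ converge to some $h$ in $L^p(\R)$ and uniformly in $\ol\C_+$.

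It follows that $\psi_N$ converges in $\cJ_p^0$ to a function $\wt\psi$, equal to $\psi_{n_0}e^h$ in $\ol\C_+$. By \eqref{pw}, the convergence is locally uniform in $\C$. Hurwitz's theorem shows that the zeros of $\wt\psi$ are exactly the $\wt z_n$. Since $|\wt z_n|/|z_n|\to1$, Levinson's theorem gives $\wt\psi\in\cJ_p$. Now Theorem \ref{t1} provides $\wt q$.

(a)$\Rightarrow$(b). We may assume that $\r_n\le\eta_n/2$. Indeed, if (b) holds for $\r_n'=\min(\r_n,\eta_n/2)$, then $\r_n'/\eta_n\to0$, so $\r_n'=\r_n$ for large $n$.

Let $\cD$ be the product of the closed discs $|\zeta_n-z_n|\le\r_n$. It is compact and metrizable in the product topology. For $\zeta\in\cD$, let $\psi_\zeta\in\cJ_p$ have the zeros $\zeta_n$. The sets
$$
\cD_k=\{\zeta\in\cD:\|\psi_\zeta-1\|_p\le k\},\qquad k=1,2,\dots,
$$
cover $\cD$. We check that they are closed. Let $\zeta^j\in\cD_k$ tend to $\zeta$. By (B), Montel's theorem and Fatou's lemma, a subsequence of $\psi_{\zeta^j}$ converges locally uniformly to $1+\wh g$ with $\|g\|_{X_p}\le k$. Since $|\zeta_n^j|\ge|z_n|/2$, the zeros of the limit are exactly the $\zeta_n$. So the limit is $\psi_\zeta$.

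By Baire's theorem, some $\cD_k$ has an interior point. Thus there are $n_0$ and $\zeta_1,\dots,\zeta_{n_0}$ such that all sequences in $\cD$ with these first entries lie in $\cD_k$. Let $\psi^0$ correspond to the choice $\zeta_n=z_n$ for all $n>n_0$. Let $\psi^N$ be obtained from $\psi^0$ by moving $z_n$ to $z_n-i\r_n$ for $n_0<n\le N$. By \eqref{h3},
$$
\inf_\R|\psi^0|\,\Big\|\sum_{n_0<n\le N}\r_nP_n\Big\|_p\le\|\psi^N-\psi^0\|_p\le2k .
$$
Letting $N\to\iy$, we obtain (b).

ii) The second inequality in \eqref{lip} is \eqref{carl}. Put $\r_n=|\wt z_n-z_n|$. If $c$ is small and $D\le c$, then Lemma \ref{lres} gives $\r_n\le\eta_n/2$ for all $n$. The construction above, with $n_0=0$, shows that
\begin{equation}\label{eh}
\wt\psi=\psi e^h,\qquad\|h\|_p\le CD,\qquad\|h\|_\iy\le C .
\end{equation}
Hence $\|\wt\psi-\psi\|_p\le CD$, and $\wt\psi$ satisfies \eqref{K} with $K=K(M)$. Theorem \ref{t1} iii) gives \eqref{lip}. For downward shifts, \eqref{h3} yields $|\wt\psi|-|\psi|\ge|\psi|\sum\r_nP_n$, which proves the reverse estimate. If $D>c$ and $\|\wt q\|_{X_p}\le M$, then $\|\wt q-q\|_{X_p}\le2MD/c$.
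\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{c4}]
The first statement follows from \eqref{carl}. Let $(\r_n)$ be nonincreasing, and suppose that $G=\sum\r_nP_n\in L^p$. By Levinson's theorem, for large $j$ at least $c2^j$ resonances satisfy $2^j<|z_n|\le2^{j+1}$ and $|\arg z_n|\le1/10$. Their indices are at most $L2^j$, where $L$ is a fixed integer. For each of them, the integral of $P_n$ over $I_j=(2^{j-1},2^{j+2})$ is at least $1/2$. By H\"older's inequality,
$$
\int_{I_j}G^p\,d\l\ge c\,2^j\r_{L2^j}^p .
$$
The intervals $I_j$ have bounded overlap, so $\sum_j2^j\r^p_{L2^j}<\iy$. By monotonicity, $(\r_n)\in\ell^p$. For the last statement, take $\r_n=n^{-1/p}$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t5}]
Put $\chi(x)=1/p+x/(2\g)$, $J=(\tau,\g)$ and $d=\wt a-a$. By \eqref{nik}, estimate \eqref{loc} for one $r$ implies it for all larger $r$. Therefore, in both parts we may assume that
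$$
1/p\le1/r<1/2+1/p_* .
$$
We use Section \ref{s:jost} with the exponent $p_*$ and with $\b$ so small that
\begin{equation}\label{b2}
3\b<1/p_*,\qquad1/r<1/2+1/p_*-3\b .
\end{equation}

i) Take $\ve_0\le1$ small. Theorem \ref{t3} and \eqref{eh}, with the exponent $p_*$, give
\begin{equation}\label{start}
\wt\psi=\psi e^h,\qquad\|h\|_\iy\le C,\qquad\|d\|_{X_{p_*}}\le C\ve .
\end{equation}

\emph{Step 1: an estimate for $h$.} The function $F=e^{-2i\g z}(\psi-1)$ belongs to $\mH^2_-$, and $|F(z_n)|=e^{-2\g\eta_n}$. By Lemma \ref{lres},
$$
\sum_ne^{-4\g\eta_n}\le\sum_n\int_\R|F|^2P_n\,d\l\le C .
$$
Thus $(e^{-2x\eta_n})$ is bounded in $\ell^{2\g/x}$. By \eqref{h1}, \eqref{carl} and H\"older's inequality,
\begin{equation}\label{tail}
\|\Pi_{(x,\iy)}h\|_s\le C\ve\qquad\text{if}\quad0\le x\le\g,\quad1<s<\iy,\quad1/s\le\chi(x).
\end{equation}

\emph{Step 2: an estimate for the Jost functions.} We prove that
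\begin{equation}\label{psiJ}
\|\Pi_J(\wt\psi-\psi)\|_r\le C\ve .
\end{equation}
Fix an integer $m\ge p$ and write
$$
\wt\psi-\psi=(\psi-1)(e^h-1)+\sum_{k=1}^{m-1}\frac{h^k}{k!}+O(|h|^m).
$$
The first term is $O(\ve)$ in $L^r$, since $\|h\|_p\le C\ve$ and $\psi-1$ is bounded in $L^2\cap L^\iy$. For the last term, $\|h^m\|_r\le C\|h\|_p^{p/r}\le C\ve$. The term with $k=1$ is covered by \eqref{tail}.

Let $2\le k<m$ and $\delta=\tau/m$. Write $h=h_0+\dots+h_m$, where $h_j=\Pi_{(j\delta,(j+1)\delta)}h$ for $j<m$, and $h_m=\Pi_{(\tau,\iy)}h$. Consider a product $h_{j_1}\cdots h_{j_k}$. If all $j_i<m$ and $\sum_i(j_i+1)\delta\le\tau$, its spectrum lies in $[0,\tau]$, so $\Pi_J$ annihilates it. Otherwise $\sum_ij_i\delta\ge\tau-k\delta$. Since $\delta\le\g/p$, we then have
$$
\sum_i\chi(j_i\delta)\ge\frac kp+\frac{\tau-k\delta}{2\g}\ge\frac k{2p}+\frac\tau{2\g}\ge\frac1r .
$$
Choose $s_i$ with $0<1/s_i\le\chi(j_i\delta)$ and $\sum_i1/s_i=1/r$. By \eqref{tail} and H\"older's inequality, the product is $O(\ve^k)$ in $L^r$. This proves \eqref{psiJ}.

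\emph{Step 3: an estimate for the potentials.} For $n\ge2$, the difference of the $n$-th terms in the series for $\wt\psi$ and $\psi$ is
$$
\Lambda_n(d,\wt a,\dots,\wt a)+\Lambda_n(a,d,\wt a,\dots,\wt a)+\dots+\Lambda_n(a,\dots,a,d).
$$
The spectrum of $\Lambda_n(d_{(0,\tau)},\wt a,\dots,\wt a)$ lies in $[0,\tau]$. So, after applying $\Pi_J$, we may replace $d$ by $d_J$ in the first summand. By \eqref{mult},
$$
\Pi_J(\wt\psi-\psi)=\wh{d_J}+\Pi_JR,\qquad|R|\le C(N_{d_J}N_{\wt a}+N_aN_d).
$$
Suppose that $\|d_J\|_{X_s}\le C\ve$ for some $s\in[r,p_*]$. Define $t$ by
$$
1/t=\min\big(1/r,\ 1/s_*+1/p_*-3\b\big).
$$
Recall that $a$ is bounded in $X_2$. Lemma \ref{lN}, \eqref{b2} and \eqref{start} give $\|R\|_t\le C\ve$. Together with \eqref{psiJ} and \eqref{nik}, this yields $\|d_J\|_{X_t}\le C\ve$.

By \eqref{start}, we can begin with $s=p_*$. While $s>2$, each step either reaches $r$ or increases $1/s$ by $1/p_*-3\b$. Once $s\le2$, we have $t=r$ by \eqref{b2}. So finitely many steps give \eqref{loc}.

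ii) Choose $\kappa\in(1/2,1)$ with $1/r>1/p+\kappa\tau/\g$. Let $g(x)=c_0(\g-x)^{\kappa-1}$ on $(0,\g)$, where $c_0>0$ is so small that $\|g\|_1<1$. Then $\psi=1+\wh g\in\cJ_2$; let $q\in\cP_2$ be its potential. As $z\to\iy$ in $\ol\C_-$,
$$
\wh g(z)=c_0e^{2i\g z}\big(\Gamma(\kappa)(2iz)^{-\kappa}+O(|z|^{-1})\big).
$$
Since $\wh g(z_n)=-1$, it follows that
\begin{equation}\label{depth}
e^{2\g\eta_n}\le C|z_n|^\kappa .
\end{equation}

Suppose that \eqref{loc} holds for this $q$ and all small finite shifts. Let $\xi=(\xi_n)$ be finitely supported, and put
$$
\wt z_n=z_n+t\xi_n,\qquad G(\l)=\sum_n\frac{\xi_n}{\l-z_n}.
$$
For small $t>0$, Theorem \ref{t3} gives $\|d\|_{X_2}\le1$ and $\|d\|_{X_{p_*}}\le Ct\|\xi\|_{\ell^p}$. Here and below, $C$ does not depend on $\xi$. By \eqref{Ept} and Lemma \ref{lN},
$\|\wt\psi-\psi-\wh d\|_r\le Ct\|\xi\|_{\ell^p}$. With \eqref{loc}, this gives
$$
\|\Pi_{(\tau,\iy)}(\wt\psi-\psi)\|_r\le Ct\|\xi\|_{\ell^p}.
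$$
As $t\to0$, we have $(\wt\psi-\psi)/t\to-\psi G$ in $L^r$. In the same limit, \eqref{h1} and \eqref{carl} give $\|G\|_p\le C\|\xi\|_{\ell^p}$. Hence $\|(\psi-1)G\|_r\le C\|\xi\|_{\ell^p}$, and we conclude that
$$
\|\Pi_{(\tau,\iy)}G\|_r\le C\|\xi\|_{\ell^p}.
$$
We integrate $G$ against $F_N(\l)=e^{-2i\tau\l}(1+i\l/N)^{-1}$, whose spectrum lies in $(-\iy,-\tau]$. Cauchy's formula gives
$$
\Big|\sum_n\xi_nF_N(z_n)\Big|\le C\|\xi\|_{\ell^p}N^{1-1/r}.
$$
Take $\xi_n=|F_N(z_n)|/F_N(z_n)$ for $|z_n|\le N$, and $\xi_n=0$ otherwise. By Levinson's theorem and \eqref{depth}, for large $N$,
$$
cN^{1-\kappa\tau/\g}\le CN^{1/p+1-1/r}.
$$
This contradicts the choice of $\kappa$.
\end{proof}

\end{document}
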